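# A short proof that DA is tame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosshans, McKenzie and Segoufin proved that the variety DA is tame, and that the regular languages recognized by programs over monoids in DA are exactly those whose stable monoid is in DA. We give a short proof that starts from the identity defining DA and uses no outside theorem. One inclusion comes from an adversary argument with three blocks. The evaluation lemma that prepares this argument also gives the other inclusion.

## 1. The theorem

Alphabets are finite and nonempty. In a finite monoid, $\omega\ge1$ denotes an integer such that every $\omega$-th power is idempotent. The class $\mathbf{DA}$ consists of the finite monoids satisfying
$$(xy)^\omega\,x\,(xy)^\omega=(xy)^\omega .$$

A *program* over a monoid $M$, for inputs in $\Sigma^n$, is a sequence of instructions $(i_1,f_1),\dots,(i_\ell,f_\ell)$ with $1\le i_j\le n$ and $f_j:\Sigma\to M$, together with an accepting set $F\subseteq M$. It accepts $w$ if $f_1(w_{i_1})\cdots f_\ell(w_{i_\ell})\in F$. The class $\mathcal P(\mathbf{DA})$ consists of the languages recognized by polynomial-length programs, one for each $n$, over a fixed $M\in\mathbf{DA}$.

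For a morphism $\varphi:\Sigma^*\to N$ into a finite monoid and $d\ge1$, put
$$S_d(\varphi)=\varphi\big((\Sigma^d)^*\big).$$
The *stable monoid* of $\varphi$ is $S_d(\varphi)$ for the least $d$ with $\varphi(\Sigma^{2d})=\varphi(\Sigma^d)$. The class $\mathcal L(\mathbf{QDA})$ consists of the regular languages whose syntactic morphism has its stable monoid in $\mathbf{DA}$.

**Theorem** (Grosshans, McKenzie and Segoufin [7]).

**(A)** $\mathcal P(\mathbf{DA})\cap\mathrm{Reg}=\mathcal L(\mathbf{QDA})$.

**(B)** *Let $\varphi:\Sigma^*\to N$ be a morphism onto a finite monoid, with $\varphi(\Sigma)$ closed under multiplication. If $\varphi^{-1}(t)\in\mathcal P(\mathbf{DA})$ for every $t\in N$, then $N\in\mathbf{DA}$.*

Part (A) is Theorem 4.1 of [7]. Part (B), applied to the evaluation morphism $S^*\to S^1$ of a finite semigroup, says that $\mathbf{DA}$ is an *sp-variety* in the terminology of [7]. Applied to morphisms with $\varphi(\Sigma^2)=\varphi(\Sigma)$, it shows that $\mathbf{DA}$ is *tame*, since tameness asks only for a weaker conclusion than $N\in\mathbf{DA}$.

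### Previous work

Lautemann, Tesson and Thérien [9] treated languages with a neutral letter. The only proof of the full theorem that I know is the one in [7] and its conference version. It has three parts.

1. Closure properties of programs, and a description of $\mathbf{DA}$ by forbidden divisors, reduce the inclusion $\subseteq$ to lower bounds for $(c+ab)^*$, $(b+ab)^*$ and modular counting.
2. These lower bounds use partial inputs with "safe" and "dangerous" positions. The argument is a five-case induction along an order on quadruples defined through Green's relations.
3. The inclusion $\supseteq$ is imported from Almeida's theorem that $\mathbf{DA}$ is local [1] and the work of Dartois and Paperman [2, 3]. Other treatments of these ingredients are in [8, 10].

### What is new

The contribution is the proof, which removes all three parts. Lemma 1 derives the identity of $\mathbf{DA}$ directly, with no witness languages and no separate treatment of groups. Lemma 5 is a single evaluation procedure that serves both inclusions. All the algebra it needs is in two short calculations, Lemmas 3 and 4.

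The proof uses no Green's relations, forbidden divisors, closure properties, wreath products or locality theorem. Section 7 credits the ideas it borrows.

## 2. Searches

A *test* on an unknown word $w\in\Sigma^n$ is a statement "$w_i=a$". In a *search*, we submit a finite list of tests, of any length. We are told which test is the first true one, or that none is true.

A *strategy* for length $n$ makes searches, each chosen according to the previous answers, and then gives an output. A function on $\Sigma^*$ has *bounded cost* if there is a constant $k$ such that, for every $n$, some strategy computes it on $\Sigma^n$ with at most $k$ searches. A language has bounded cost if its membership function does.

## 3. Bounded cost forces the identity

The idea is visible in $(c+ab)^*$. The blocks $cc$ and $ab$ are legal, and $ac$ is not. Yet any single test satisfied by $ac$ is also satisfied by a legal block.

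**Lemma 1.** *Let $\varphi:\Sigma^*\to N$ be a morphism into a finite monoid, with $\varphi(\Sigma^d)$ closed under multiplication. Let $F\subseteq N$, and suppose that $\varphi^{-1}(F)$ has bounded cost. Let $x,y\in S_d(\varphi)$ and $e=(xy)^\omega$. Then for all $u,v\in\Sigma^*$,*
$$\varphi(u)\,e\,\varphi(v)\in F\iff\varphi(u)\,exe\,\varphi(v)\in F .$$

*Proof.* The case $x=y=1$ is trivial. Otherwise, since $S_d(\varphi)=\varphi(\Sigma^d)\cup\{1\}$, the elements $e$, $ex$ and $y(xy)^{\omega-1}e$ lie in $\varphi(\Sigma^d)$. Choose words $E,A,B\in\Sigma^d$ with these respective values. Then
$$\varphi(EE)=\varphi(AB)=e,\qquad\varphi(AE)=exe .$$

Let $k$ bound the cost. We run the strategy on the *candidates*
$$u\,X_0X_1\cdots X_k\,v,\qquad X_i\in\{EE,\,AB,\,AE\},$$
which all have the same length. Initially every block $X_i$ is free. We will fix some blocks to $EE$ or $AB$, discarding the candidates that disagree.

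Given a search, take the first test in its list that is true for some remaining candidate. If there is none, answer "none". If the test reads a position outside the free blocks, it is true for all remaining candidates. If it reads a free block, fix that block to one of $EE$, $AB$ that makes it true. This is possible because $AE$ agrees with $AB$ on its first half and with $EE$ on its second half. In every case, all remaining candidates now give the same answer to the search.

When the strategy stops, it gives the same verdict on all remaining candidates. At most $k$ blocks have been fixed, so some block is free. Setting all free blocks to $EE$ gives a candidate of value $\varphi(u)\,e\,\varphi(v)$. Changing one of them to $AE$ gives a candidate of value $\varphi(u)\,exe\,\varphi(v)$. ∎

## 4. Bounded cost gives programs

**Lemma 2.** *Every language of bounded cost is in $\mathcal P(\mathbf{DA})$.*

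*Proof.* Let $k$ bound the cost, and consider the chain of states
$$0<1<\dots<k<\mathsf{no}<\mathsf{yes}.$$
Let $M$ be the monoid of maps $t$ of this chain, acting on the right, such that $q\cdot t\ge q$ for all $q$. If $e=(xy)^\omega$ in $M$ and $q$ is in the image of $e$, then $q\le q\cdot x\le q\cdot e=q$. Hence $ex=e$, and so $M\in\mathbf{DA}$.

For $n=0$, use the empty program with a suitable accepting set. For $n\ge1$, take a strategy and pad it so that it always makes exactly $k$ searches. Append all tests "$w_1=a$" to each list, to stand for the answer "none", and delete repetitions of tests. The strategy is now a tree of depth $k$ and branching at most $n|\Sigma|$. Its edges carry tests and its leaves carry verdicts.

For each node $\nu$, of depth $j$ say, we build a program $P_\nu$. Its output sends state $j$ to the verdict reached from $\nu$, and fixes $\mathsf{no}$, $\mathsf{yes}$ and all states below $j$.

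At a leaf, use one constant instruction that moves $k$ to the verdict and fixes the other states. At a node with children $\nu_1,\dots,\nu_r$, use
$$I_1\,P_{\nu_1}\,I_2\,P_{\nu_2}\cdots I_r\,P_{\nu_r}.$$
Here the instruction $I_i$ moves $j$ to $j+1$ if the $i$-th test is true, and moves nothing else. State $j$ is unchanged until the first true test. The corresponding child's program then reaches the right verdict, which never changes afterwards.

The program of the root, with accepting set $\{t:0\cdot t=\mathsf{yes}\}$, recognizes the language on $\Sigma^n$. It has one instruction per edge and per leaf, so its length is $O(n^k)$. ∎

## 5. The identity gives bounded cost

Throughout this section, $\varphi:\Sigma^*\to N$ is a morphism into a finite monoid and $d\ge1$ satisfies $S_d(\varphi)\in\mathbf{DA}$.

To track positions modulo $d$, consider the graph on $\mathbb Z/d\mathbb Z$ with an edge $i\to i+1$ labelled $a$ for every vertex $i$ and letter $a$. For $d=1$, edges are just letters and paths are just words. The *value* $\varphi(p)$ of a path $p$ is the image of its label. Write $p\equiv p'$ when the values are equal, and call a path *idempotent* if its value is.

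A *loop* is a closed path, possibly empty. Its length is divisible by $d$, so its value lies in $S_d(\varphi)$. Thus, for loops $x,y$ at the same vertex,
$$xy\text{ idempotent}\ \Longrightarrow\ (xy)\,x\,(xy)\equiv xy. \tag{1}$$

**Lemma 3.** *Let $q$ be an idempotent loop at a vertex $i$. If $z$ is a loop at $i$ using only edges of $q$, then $qzq\equiv q$.*

*Proof.* We prove a more general statement by induction on $|z|$. Let $z$ be any path from $i$ using only edges of $q$. Let $q=uv$ be any factorization in which $u$ ends at the same vertex as $z$. Then
$$qzvq\equiv q. \tag{2}$$
The lemma is the case where $u=q$ and $v$ is empty.

First, there is a path $z'$ from the end of $z$ to $i$ with $qzz'\equiv q$. If $z$ is empty, take $z'$ empty. If $z=z_0c$ with $c$ an edge, write $q=u_0cv_0$. The paths $u_0$ and $z_0$ both end at the source of $c$, so induction gives $qz_0cv_0q\equiv q$. Take $z'=v_0q$.

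Now $x=vqz$ and $y=z'u$ are loops at the end of $z$, and $xy\equiv vqu$. This is idempotent, because $(vqu)^2=vq^3u$. By (1),
$$(vqu)(vqz)(vqu)\equiv vqu .$$
Multiplying by $u$ on the left and by $v$ on the right gives $q^4zvq^2\equiv q^3$, which is (2). ∎

Put $m=d|N|$. For a set $C$ of edges, a *$C$-path* is a path using only edges of $C$. It is *rich* if it is a concatenation of $m$ paths, each of which uses every edge of $C$.

**Lemma 4.** *Let $C\ne\emptyset$. If $pzs$ and $pz's$ are $C$-paths with $p$ and $s$ rich, then $pzs\equiv pz's$.*

*Proof.* Write $p=p_1\cdots p_m$ as in the definition. Two of the $m+1$ prefixes $p_1\cdots p_t$, $0\le t\le m$, have the same value and the same end vertex. So $p=p'qp''$, where $q$ is a loop using every edge of $C$ and $p'q\equiv p'$. Hence $p\equiv p'gp''$ for the idempotent loop $g=q^\omega$. Symmetrically, $s\equiv s'hs''$ for an idempotent loop $h$ using exactly the edges of $C$.

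Put $y=p''zs'$ and $y'=p''z's'$. It suffices to show that $gyh\equiv gy'h$. The loop $g$ uses every edge of $C$, so it visits the base vertex of $h$. There is therefore a $C$-path $r$ from the base of $h$ to the base of $g$. Applying Lemma 3 to $h$ and then to $g$,
$$gyh\ \equiv\ gy\;h(rgy')h\ =\ g(yhr)g\;y'h\ \equiv\ gy'h. \qquad∎$$

**Lemma 5.** *The function $\varphi$ has bounded cost.*

*Proof.* View the input $w$ as a path from vertex $0$. Given an interval of positions and an edge $c$, one search finds the first occurrence of $c$ in the interval, or reports that there is none. Indeed, we list the positions of the right residue modulo $d$ in increasing order and test each for the label of $c$. Reversing the list finds the last occurrence.

We prove the following by induction on $r=|C|$:

> For every interval $I$, if the factor $w_I$ is promised to be a $C$-path, then $\varphi(w_I)$ can be computed with at most $k_r$ searches, where $k_0=0$ and $k_r=2mr(k_{r-1}+1)$.

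Taking all edges and all positions gives the lemma.

If $r=0$, the factor is empty. Otherwise, let $C=\{c_1,\dots,c_r\}$. A *left step for $c$* searches for the first $c$ in the remaining interval, which is initially $I$.

- If there is none, the remaining factor is a $(C\setminus\{c\})$-path. Evaluate it by induction and stop. We now know the values of all pieces of $w_I$, and we output their product in order.
- Otherwise, the factor before this $c$ is a $(C\setminus\{c\})$-path. Evaluate it by induction, and remove it and $c$ from the interval.

A *right step* is symmetric. Each step uses at most $k_{r-1}+1$ searches.

Perform $m$ rounds of left steps for $c_1,\dots,c_r$, then $m$ such rounds of right steps. If we have not stopped, then $w_I=pzs$, where the removed parts $p$ and $s$ are rich. We know $\varphi(p)$, $\varphi(s)$ and the end vertices of $z$. Without reading the input further, choose any $C$-path $z'$ with the same start and end as $z$. By Lemma 4, the answer is $\varphi(p)\varphi(z')\varphi(s)$. ∎

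## 6. Proof of the theorem

**Every language in $\mathcal P(\mathbf{DA})$ has bounded cost.** Let $M\in\mathbf{DA}$. By Lemma 5 with $d=1$, the evaluation morphism $M^*\to M$ is computed with at most $k$ searches, where $k$ depends only on $M$. Given a program over $M$ and an input $w$, run this strategy on the word
$$\big(f_1(w_{i_1}),\dots,f_\ell(w_{i_\ell})\big)\in M^\ell .$$
Each search on this word is simulated by one search on $w$: replace each test "$f_j(w_{i_j})=t$" by the consecutive tests "$w_{i_j}=a$" for $a\in f_j^{-1}(t)$. So $k$ searches on $w$ determine the output of the program.

**(A), inclusion $\subseteq$.** Let $L\in\mathcal P(\mathbf{DA})$ be regular, with syntactic morphism $\varphi$ and stable monoid $S_d(\varphi)$. Then $L$ has bounded cost and $\varphi(\Sigma^d)$ is closed under multiplication. Take $x,y\in S_d(\varphi)$ and $e=(xy)^\omega$. By Lemma 1 with $F=\varphi(L)$, no context distinguishes $e$ from $exe$. Since $\varphi$ is syntactic, $e=exe$. Thus $S_d(\varphi)\in\mathbf{DA}$.

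**(A), inclusion $\supseteq$.** If $L\in\mathcal L(\mathbf{QDA})$, its syntactic morphism has bounded cost by Lemma 5. So $L$ has bounded cost, and $L\in\mathcal P(\mathbf{DA})$ by Lemma 2.

**(B).** Take $x,y\in N=S_1(\varphi)$ and $e=(xy)^\omega$. The language $\varphi^{-1}(e)$ is in $\mathcal P(\mathbf{DA})$, so it has bounded cost. Lemma 1 with $d=1$, $F=\{e\}$ and $u,v$ empty gives $exe=e$. ∎

**Remark.** The first step never uses a bound on $\ell$, so the theorem also holds for programs of unrestricted length.

## 7. Sources of the ideas

Search strategies are nested decision lists [11], and bounded cost is a reformulation of bounded decision-tree rank [4]. The correspondence between bounded rank and programs over $\mathbf{DA}$ is due to Gavaldà and Thérien [5]. It is reproved here by Lemma 2 and the first step of Section 6.

Making a program constant by fixing boundedly many input positions is the plan of [7]. The blocks in Lemma 1 resemble reductions used in the communication complexity of regular languages [13]. Göller and Manuel [6] also deduce membership in $\mathbf{QDA}$ from identities that mix words position by position, in their study of circuit size.

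Splitting at first and last occurrences, with induction on the alphabet, is a classical method for $\mathbf{DA}$; see [12, 14]. Tagging letters by their position modulo $d$ is standard [2, 8]. Lemma 3 is classical for $d=1$. For general $d$, it is a form of the locality property studied in [1, 8, 10], derived here directly from the identity.

## References

1. J. Almeida. A syntactical proof of locality of DA. *Int. J. Algebra Comput.* 6 (1996), 165–177.
2. L. Dartois and C. Paperman. Two-variable first order logic with modular predicates over words. *STACS 2013*, 329–340.
3. L. Dartois and C. Paperman. Adding modular predicates to first-order fragments. arXiv:1401.6576.
4. A. Ehrenfeucht and D. Haussler. Learning decision trees from random examples. *Inform. and Comput.* 82 (1989).
5. R. Gavaldà and D. Thérien. Algebraic characterizations of small classes of Boolean functions. *STACS 2003*.
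6. S. Göller and A. Manuel. A circuit complexity trichotomy for regular languages. arXiv:2611.03615.
7. N. Grosshans, P. McKenzie and L. Segoufin. Tameness and the power of programs over monoids in DA. *Log. Methods Comput. Sci.* 18(3:14) (2022); arXiv:2101.07495. Conference version: The power of programs over monoids in DA, *MFCS 2017*.
8. M. Kufleitner and T. Walter. One quantifier alternation in first-order logic with modular predicates. *RAIRO Theor. Inform. Appl.* 49 (2015), 1–22.
9. C. Lautemann, P. Tesson and D. Thérien. An algebraic point of view on the Crane Beach property. *CSL 2006*.
10. T. Place and L. Segoufin. Decidable characterization of FO²(<,+1) and locality of DA. arXiv:1606.03217.
11. R. L. Rivest. Learning decision lists. *Machine Learning* 2 (1987), 229–246.
12. M.-P. Schützenberger. Sur le produit de concaténation non ambigu. *Semigroup Forum* 13 (1976).
13. P. Tesson and D. Thérien. Complete classifications for the communication complexity of regular languages. *Theory Comput. Syst.* 38 (2005).
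14. D. Thérien and T. Wilke. Over words, two variables are as powerful as one quantifier alternation. *STOC 1998*, 234–240.
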